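\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Ore-type conditions for arbitrary orientations of cycles\\ in oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an oriented graph $G$, let $\sigma_{+-}(G)$ be the least value of $d^+(x)+d^-(y)$ over distinct vertices $x,y$ with $xy\notin E(G)$. Cai, Wang, Wang and Zhang proved that $\sigma_{+-}(G)\ge(3n+2)/4$ forces an antidirected Hamilton cycle when the order $n$ is large and even. They conjectured that the same bound forces every orientation of a Hamilton cycle. We prove that, for large $n$, it forces every orientation of a cycle of every length from $3$ to $n$, and that $\sigma_{+-}(G)\ge3n/4$ suffices for all cycles that are not antidirected. Both bounds are sharp for every large $n$, and the threshold for containing all orientations of a Hamilton cycle is exactly $\lfloor3n/4\rfloor+1$. We also show that the threshold for a single orientation with $s\le\eta n$ sinks is exactly $\lceil3(n-s-1)/4\rceil$, where $\eta>0$ is an absolute constant.
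\end{abstract}

\noindent{\bf Keywords:} \texttt{Ore-type condition, oriented graph, Hamilton cycle, pancyclicity}

\section{Introduction}

A degree condition that forces a directed Hamilton cycle often comes close to forcing all other orientations as well. The exact thresholds, however, may depend on the orientation. This paper studies that dependence for Ore-type conditions in oriented graphs, that is, digraphs without $2$-cycles.

\subsection{Hamilton cycles in graphs and digraphs}

By Dirac's theorem \cite{Dirac}, minimum degree $n/2$ makes a graph of order $n\ge3$ Hamiltonian. Ore \cite{Ore} showed that it is enough for non-adjacent vertices to have degree sum at least $n$. The directed counterparts use the minimum semidegree $\delta^0(G)$, which is the least in- or out-degree, and the parameter
\[
\sigma_{+-}(G)=\min\{d^+(x)+d^-(y): x\ne y,\ xy\notin E(G)\}.
\]
A digraph has a directed Hamilton cycle if $\delta^0(G)\ge n/2$ (Ghouila-Houri \cite{GH}) or if $\sigma_{+-}(G)\ge n$ (Woodall \cite{Woodall}). For large $n$, the first condition gives every orientation of a Hamilton cycle except possibly the \emph{antidirected} one, in which the edge directions alternate \cite{DKMOT,DM}.

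\subsection{Hamilton cycles in oriented graphs}

In large oriented graphs, the semidegree threshold is $(3n-4)/8$ for the directed Hamilton cycle, by Keevash, K\"uhn and Osthus \cite{KKOexact}. For all orientations it is $(3n-1)/8$, by Wang, Wang and Zhang \cite{WWZ}, who sharpened an approximate result of Kelly \cite{Kelly}. Cycles of all lengths under semidegree conditions are treated in \cite{KKOlength,WWZ}.

For the Ore-type parameter, an approximate result of Kelly, K\"uhn and Osthus \cite{KKOdirac} was made exact by Chang, Cheng, Dai, Ouyang and Wang.

\begin{theorem}[\cite{CCDOW}]\label{thm:chang}
For large $n$, an $n$-vertex oriented graph with $\sigma_{+-}(G)\ge(3n-3)/4$ has a directed Hamilton cycle.
\end{theorem}

Cai, Wang, Wang and Zhang then settled the antidirected case.

\begin{theorem}[\cite{CWWZ}]\label{thm:cai}
For large even $n$, an $n$-vertex oriented graph with $\sigma_{+-}(G)\ge(3n+2)/4$ has an antidirected Hamilton cycle.
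\end{theorem}

They conjectured that this bound forces every orientation of a Hamilton cycle \cite[Conjecture~6.2]{CWWZ}. The version with $(3/4+\varepsilon)n$ follows from a theorem of Taylor \cite{Taylor}, because that condition implies robust expansion (see \cite{WWY}). A different degree-sum condition, for directed Hamilton cycles, is studied by Liu and Zhao \cite{LZ}.

\subsection{Main results}

We prove the conjecture and extend it to cycles of all lengths.

\begin{theorem}\label{thm:main}
There is an integer $n_0$ with the following property. Let $G$ be an oriented graph on $n\ge n_0$ vertices, and let $H$ be an orientation of a cycle of length $\ell$, where $3\le\ell\le n$. Then $G$ contains $H$ in each of these cases:
\begin{enumerate}[label=\upshape(\roman*),nosep]
\item $\sigma_{+-}(G)\ge(3n+2)/4$;
\item $\sigma_{+-}(G)\ge3n/4$ and $H$ is not antidirected;
\item $\sigma_{+-}(G)\ge(3n-3)/4$ and $H$ is directed.
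\end{enumerate}
\end{theorem}

Antidirected cycles have even length. Hence $\sigma_{+-}(G)>3n/4$ forces every orientation of a Hamilton cycle, which is better than the conjectured bound when $n\equiv1\pmod4$. For most orientations the bound can be lowered further. A \emph{sink} of an oriented cycle is a vertex that both of its edges enter.

\begin{theorem}\label{thm:sinks}
There are $\eta>0$ and $n_0$ such that the following holds for all integers $n\ge n_0$ and $0\le s\le\eta n$. Let $H$ be an oriented cycle on $n$ vertices with at least $s$ sinks and no antidirected subpath of length greater than $3\eta n$. Then every $n$-vertex oriented graph $G$ with $\sigma_{+-}(G)\ge3(n-s-1)/4$ contains $H$.
\end{theorem}

All of these bounds are sharp.

\begin{proposition}\label{prop:sharp}
For every large $n$ and every integer $0\le s\le n/2$, there are $n$-vertex oriented graphs $G_1,G_2,G_3$ such that
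\begin{enumerate}[label=\upshape(\roman*),nosep]
\item $\sigma_{+-}(G_1)=\lceil(3n+2)/4\rceil-1$, and $G_1$ has no antidirected cycle of length $2\lfloor n/2\rfloor$;
\item $\sigma_{+-}(G_2)=\lceil3n/4\rceil-1$, and $G_2$ misses an orientation of a Hamilton cycle that is not antidirected;
\item $\sigma_{+-}(G_3)=\lceil3(n-s-1)/4\rceil-1$, and $G_3$ has no Hamilton cycle with at most $s$ sinks.
\end{enumerate}
\end{proposition}

Thus the threshold for all orientations of a Hamilton cycle is exactly $\lfloor3n/4\rfloor+1$. If $H$ has exactly $s\le\eta n$ sinks, its antidirected subpaths have length at most $2s+1$, so its own threshold is exactly $\lceil3(n-s-1)/4\rceil$. The case $s=0$ is Theorem~\ref{thm:chang}. Taking $s=\lfloor\eta n\rfloor$ shows that $\sigma_{+-}(G)\ge3(1-\eta)n/4$ suffices for almost all orientations.

The proof keeps the framework of \cite{CWWZ,WWZ}. Either $G$ is a robust expander, or it has a four-part structure of the kind found in \cite{Haggkvist,KKOexact}, in which certain special edges are needed. We add two main ingredients. One is a sharp bound on the number of disjoint special edges, obtained from the Tutte--Berge formula. The other is an embedding argument that handles every orientation and all possible sizes of the four parts. It uses the idea, due to H\"aggkvist and Thomason \cite{HT} and developed in \cite{Kelly,Taylor,WWZ}, of winding subpaths around a cycle from random starting points.

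\paragraph*{Organization of the paper.} Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:prep} states the tools and deals with short cycles and with expanders. Theorems~\ref{thm:main} and~\ref{thm:sinks} are proved in Section~\ref{sec:proof}, and Proposition~\ref{prop:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:conclusion} lists what remains open.

\section{Notation}\label{sec:notation}

The edge from $x$ to $y$ is written $xy$, and $e(X,Y)$ counts the edges from $X$ to $Y$. We write $N^\pm(v)$ for the out- and in-neighborhood of $v$, and put $d^\pm(v,X)=|N^\pm(v)\cap X|$ and $d(v)=d^+(v)+d^-(v)$. The \emph{reverse} of $G$ is obtained by reversing all edges; it has the same value of $\sigma_{+-}$. We abbreviate $\sigma_{+-}(G)$ to $\sigma$. Note that
\begin{equation}\label{eq:nonadj}
d(x)+d(y)\ge2\sigma\quad\text{whenever $x$ and $y$ are distinct and non-adjacent.}
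\end{equation}
We often use that a nonempty vertex set $X$ of an oriented graph contains a vertex $v$ with $d^+(v,X)\le(|X|-1)/2$, and likewise for in-degrees.

A vertex of an oriented cycle $H$ is a \emph{source} if both of its edges leave it. It is a \emph{transit vertex} if it is neither a source nor a sink. Sources and sinks are equal in number. The transit vertices, if any, cut $H$ into edge-disjoint antidirected paths, called \emph{runs}; if there is only one transit vertex, the single run is closed. To \emph{wind} an oriented path around a directed cycle (possibly a loop), we choose the image of its first vertex and extend this to the unique homomorphism.

We argue by contradiction along a sequence of counterexamples with $n\to\infty$. The symbols $o$, $O$ and $\Omega$ refer to this sequence and are uniform over the vertices concerned. ``Almost all'' means all but a proportion $o(1)$. Lemmas stated in this notation concern sequences, and their conclusions hold after passing to a subsequence. In particular, we may assume that any given nonnegative quantity is either $o(n)$ or $\Omega(n)$.

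\section{Preparation}\label{sec:prep}

\begin{definition}[Robust outexpander]
For a vertex set $S$ of an $n$-vertex digraph $G$, let $RN^+_\nu(S)=\{v:d^-(v,S)\ge\nu n\}$. Then $G$ is a \emph{robust $(\nu,\tau)$-outexpander} if $|RN^+_\nu(S)|\ge|S|+\nu n$ whenever $\tau n<|S|<(1-\tau)n$.
\end{definition}

Apart from classical facts, we use three known results. A regularity-free proof of the first is given in \cite{DeBiasio}.

\begin{theorem}[Taylor \cite{Taylor}]\label{thm:taylor}
For every $\gamma>0$ there is $\tau_0>0$ such that, if $0<\nu\le\tau\le\tau_0$ and $n$ is large, every $n$-vertex robust $(\nu,\tau)$-outexpander with $\delta^0\ge\gamma n$ contains every orientation of a Hamilton cycle.
\end{theorem}

\begin{theorem}[\cite{Kelly,KKOlength}]\label{thm:kelly}
For every $\varepsilon>0$ and all large $n$, an $n$-vertex oriented graph with $\delta^0\ge(3/8+\varepsilon)n$ contains every oriented cycle on at most $n$ vertices.
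\end{theorem}

\begin{theorem}[Shen \cite{Shen}]\label{thm:shen}
An $n$-vertex oriented graph with minimum out-degree at least $0.355n$ contains a directed triangle.
\end{theorem}

The next observation is from \cite{CWWZ}.

\begin{proposition}\label{prop:semi}
Every oriented graph $G$ on $n\ge2$ vertices has $\delta^0(G)\ge(2\sigma-n)/3$.
\end{proposition}

\begin{proof}
Fix $v$, and let $Y$ be the set of vertices other than $v$ outside $N^-(v)$. If $Y$ is empty, then $d^-(v)=n-1$. Otherwise some $y\in Y$ has $d^+(y)\le|Y|/2+d^-(v)$, so $\sigma\le(n-d^-(v))/2+2d^-(v)$. Out-degrees are symmetric.
\end{proof}

For cycles of bounded length, we adapt arguments that Kelly, K\"uhn and Osthus \cite{KKOlength} gave under semidegree conditions.

\begin{lemma}\label{lem:short}
For every oriented cycle $H$ and all large $n$, every $n$-vertex oriented graph $G$ with $\sigma\ge0.7495n$ contains $H$.
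\end{lemma}

\begin{proof}
We claim that $H$ has a homomorphism to every oriented graph $J$ of large order $m$ with $\sigma_{+-}(J)\ge0.749m$. This suffices. Indeed, for large fixed $m$, Hoeffding's inequality shows that at least half of the $m$-subsets of $V(G)$ induce such a graph. Hence $G$ has $\Omega(n^{|F|})$ copies of some homomorphic image $F$ of $H$. By a theorem of Erd\H{o}s \cite{Erdos}, $G$ contains the blow-up of $F$ with parts of size $|H|$, and so contains $H$.

We now work in $J$. By Proposition~\ref{prop:semi} and \eqref{eq:nonadj}, $\delta^0(J)\ge0.166m$ and independent sets have size at most $0.251m$.

Some vertex $u$ has both $d^+(u)\ge0.37m$ and $d^-(u)\ge0.37m$. To see this, let $X$ and $Y$ be the sets of vertices of out-degree and in-degree below $0.37m$, respectively. Every vertex of $X$ dominates every other vertex of $Y$. So if both sets are nonempty, each has size at most $0.37m+1$. If one is empty, the average in- and out-degree is at least $0.37m$, so the other is not all of $V(J)$. Fix such a vertex $u$, and an edge $wx$ inside $N^+(u)$. Then $ux$ and $uwx$ are directed paths of lengths one and two.

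Traverse $H$ so that the number $r$ of forward edges minus the number of backward edges is nonnegative. If $r\ge3$, then $H$ winds around a directed $r$-cycle, so it is enough to find a closed directed walk of length $r$.

\medskip\noindent\textbf{Case 1: $r=3$.} Suppose that $J$ has no directed triangle. For any vertex $y$, Theorem~\ref{thm:shen} gives $z\in N^+(y)$ with $d^+(z,N^+(y))<0.355\,d^+(y)$. As $z$ has no out-neighbor in $N^-(y)$ and $zy\notin E(J)$,
\[
0.749m\le d^+(z)+d^-(y)\le m-0.645\,d^+(y).
\]
So all out-degrees are at most $0.39m$, and hence all in-degrees are at least $0.359m$. This contradicts Theorem~\ref{thm:shen} for the reverse of $J$.

\medskip\noindent\textbf{Case 2: $r=4$.} Let $X=N^+(u)$ and $Y=N^-(u)$. The set of vertices of $X$ with an in-neighbor in $X$ is nonempty and is closed under taking out-neighbors in $X$. So it contains a vertex $z$ with $d^+(z,X)\le|X|/2$. Similarly, some $y\in Y$ has an out-neighbor in $Y$ and satisfies $d^-(y,Y)\le|Y|/2$. If $u$ lies on no directed $4$-cycle, then
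\begin{equation}\label{eq:three}
N^+(z)\cap Y=N^-(y)\cap X=N^+(z)\cap N^-(y)=\emptyset.
\end{equation}
Hence $0.749m\le d^+(z)+d^-(y)\le m-(|X|+|Y|)/2\le0.63m$, a contradiction.

\medskip\noindent\textbf{Case 3: $r\ge5$.} Let $x'$ be the end of a directed walk of length $r-5$ from $x$. Put $X=N^+(x')$ and $Y=N^-(u)$. A directed walk of length one or two from $X$ to $Y$, combined with $uwx$ or $ux$ respectively, gives a closed walk of length $r$. Suppose there is none. As $Y$ is not independent, $Y\not\subseteq X$. Choose $y\in Y\setminus X$ with $d^-(y,Y\setminus X)\le|Y\setminus X|/2$, and $z\in X$ with $d^+(z,X\setminus Y)\le|X\setminus Y|/2$. Again \eqref{eq:three} holds, and $0.749m\le m-(|X|+|Y|)/2\le0.732m$, a contradiction.

\medskip\noindent\textbf{Case 4: $r\le2$.} If $r=0$, assign heights to the vertices of $H$ so that the height rises by one along each edge. Every edge of $J$ lies on a two-way infinite directed walk. So $H$ maps to $J$, with all edges whose tails have a given height sent to a prescribed edge. If $r=1$, replace two consecutive forward edges by one edge, apply this with the new edge sent to $ux$, and restore the deleted vertex using $w$.

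If $r=2$ and there are three consecutive forward edges, replace them by one edge. We then need a directed path $v_1v_2v_3v_4$ in $J$ with $v_1v_4\in E(J)$. Every tournament on four vertices has one, as is easily checked. Also, $J$ contains such a tournament: the vertices of degree below $0.749m$ are pairwise adjacent by \eqref{eq:nonadj}, and if there are at most three of them, Tur\'an's theorem applies.

In the remaining case, go once around $H$, recording the height of the tail of the current edge. This height goes from $0$ to $2$ in steps of at most one, and it rises only between two consecutive forward edges. Take the first rise from $0$ to $1$ and the first from $1$ to $2$. The two pairs of edges are disjoint, and we replace each pair by one edge. Now $r=0$ and the new edges have tails of equal height, so both can be sent to $ux$.
\end{proof}

From now on, fix $\tau\in(0,1/100)$ such that $2\tau\le\tau_0$, where $\tau_0$ is given by Theorem~\ref{thm:taylor} for $\gamma=1/8$. The expander case follows from a standard connecting argument (compare \cite{Kelly,Taylor}).

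\begin{lemma}\label{lem:expander}
Fix $0<\nu\le\tau$. Suppose that $\sigma\ge3n/4-o(n)$, and that the oriented graph $G$ and its reverse are robust $(\nu,\tau)$-outexpanders. Then $G$ contains every oriented cycle on at most $n$ vertices.
\end{lemma}

\begin{proof}
We have $\delta^0(G)\ge n/7$. Deleting at most $\nu n/2$ vertices leaves a robust $(\nu/2,2\tau)$-outexpander of semidegree at least $n/8$. So Theorem~\ref{thm:taylor} covers the lengths $\ell\ge n-\nu n/2$. Put $h=\lceil1/\nu\rceil+2$. Lemma~\ref{lem:short} covers the lengths $\ell\le h$.

Let $x\ne y$, and let $P$ be an oriented path of length $h$. Let $S_1$ be the neighborhood of $x$ in the direction of the first edge of $P$. Let $S_{i+1}$ be $RN_\nu^+(S_i)$, taken in $G$ or in its reverse according to the direction of edge $i+1$. Then $|S_{i+1}|\ge\min\{|S_i|+\nu n,(1-\tau)n\}$. Hence $S_{h-1}$ contains at least $\nu n$ neighbors of $y$ in the direction required by the last edge. Working backwards, with $\nu n$ choices at each step, we find $\Omega(n)$ internally disjoint copies of $P$ from $x$ to $y$.

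Put each vertex in a set $R$ independently with probability $\nu/4$. With high probability $|R|\le\nu n/2$, and for all $x,y,P$ some such copy has its interior in $R$. Now let $H$ be an oriented cycle of length $\ell$ with $h<\ell<n-\nu n/2$. Delete the interior of a subpath of length $h$, embed the remaining path in $G-R$ by Theorem~\ref{thm:taylor}, and close it up through $R$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sinks}}\label{sec:proof}

Throughout this section $G$ is an oriented graph on $n$ vertices.

\subsection{Nice partitions}

Let $(A,B,C,D)$ be a partition of $V(G)$ into possibly empty \emph{classes}. Each class, and each of its vertices, has an in-type and an out-type:
\[
\begin{array}{c|cccc}
 &A&B&C&D\\ \hline
\text{in-type}&1&1&2&2\\
\text{out-type}&1&2&2&1
\end{array}
\]
An edge is an \emph{$ij$-edge} if its tail has out-type $i$ and its head has in-type $j$. As in \cite{CWWZ,WWZ}, it is \emph{special} if $i\ne j$. Otherwise it has \emph{color} $i$. Two non-special edges with a common head or a common tail have the same color.

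Put $k=|D|-|B|$. The \emph{corrective} edges are the $12$-edges if $k>0$ and the $21$-edges if $k<0$. There are none if $k=0$.

\begin{definition}[Nice partition]
Let $\alpha\in[0,1/4]$ be a constant. Let $Z$ be the directed cycle $ABCD$ on the set of classes if $\alpha>0$, and the directed triangle $BCD$ if $\alpha=0$. Let $W\subseteq V(G)$; call its vertices \emph{bad} and all others \emph{good}. The partition is \emph{nice} if the following hold.
\begin{enumerate}[label=\textbf{(NP\arabic*)},ref=(NP\arabic*),leftmargin=4em,nosep]
\item\label{NP1} $|A|=\alpha n+o(n)$, $|B|,|D|=n/4+o(n)$ and $|W|=o(n)$. If $\alpha=0$, then $A\subseteq W$.
\item\label{NP2} If $XY$ is an edge of $Z$, then $d^+(x,Y)=|Y|-o(n)$ for good $x\in X$, and $d^-(y,X)=|X|-o(n)$ for good $y\in Y$.
\item\label{NP3} If $X\in\{A,C\}$, then $d^\pm(v,X)=|X|/2+o(n)$ for good $v\in X$.
\item\label{NP4} $d^+(v,B)\ge|C|/2-o(n)$ and $d^-(v,B)\ge|A|/2-o(n)$ for good $v\in D$.
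\item\label{NP5} Every vertex is the tail of $\Omega(n)$ and the head of $\Omega(n)$ non-special edges.
\end{enumerate}
\end{definition}

Except for its last assertion, the next lemma is essentially \cite[Lemmas 4.2 and 4.3]{CWWZ}. We give a short proof.

\begin{lemma}\label{lem:nice}
Suppose that $\sigma\ge3n/4-o(n)$ and that $G$ is not a robust $(\nu,\tau)$-outexpander, where $\nu=o(1)$. Then $G$ or its reverse has a nice partition in which every vertex is the tail of at most $n/100$ and the head of at most $n/100$ corrective edges.
\end{lemma}

\begin{proof}
Let $S$ witness the failure of expansion, and put $T=V(G)\setminus RN_\nu^+(S)$. Then $|S|,|T|\ge\tau n/2$, $|S|+|T|\ge n-o(n)$ and $e(S,T)=o(n^2)$. Put
\[
A=S\setminus T,\qquad B=V(G)\setminus(S\cup T),\qquad C=T\setminus S,\qquad D=S\cap T.
\]
For each class $X$ let $\mu_X=\lim|X|/n$. Then $\mu_B\le\mu_D$. Reversing $G$ and exchanging $S$ and $T$ if necessary, we may assume that $\mu_A\le\mu_C$.

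If $\mu_X>0$, let $p^\pm(X)$ be the limit of the average of $d^\pm(v)/n$ over $v\in X$. For classes $X\subseteq S$ and $Y\subseteq T$ of linear size, almost all pairs in $X\times Y$ are non-edges. Hence
\begin{equation}\label{eq:avg}
p^+(X)+p^-(Y)\ge3/4.
\end{equation}
If equality holds, then $d^+(x)+d^-(y)=3n/4+o(n)$ for almost all pairs. In that case almost all $x\in X$ have $d^+(x)=p^+(X)n+o(n)$, and almost all $y\in Y$ have $d^-(y)=p^-(Y)n+o(n)$.

If $\mu_D>0$, then
\begin{equation}\label{eq:DD}
3/4\le p^+(D)+p^-(D)\le\mu_A+\mu_B+\mu_C.
\end{equation}
So $\mu_B\le\mu_D\le1/4$ in any case, and $\mu_C>0$. Let $X=A$ if $\mu_A>0$, and $X=D$ otherwise; this class has linear size because $S$ does. We have $p^+(X)\le\mu_A/2+\mu_B$ and $p^-(C)\le\mu_C/2+\mu_B$, so
\begin{equation}\label{eq:AC}
\frac34\le p^+(X)+p^-(C)\le\frac12+\frac{3\mu_B-\mu_D}2\le\frac12+\mu_B.
\end{equation}
Thus $\mu_B=\mu_D=1/4$, and equality holds throughout \eqref{eq:DD} and \eqref{eq:AC}. Put $\alpha=\mu_A$.

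Equality in \eqref{eq:DD} shows that only $o(n^2)$ edges are missing from $D$ to $A$ and from $C$ to $D$. Equality in \eqref{eq:AC} shows the same from $X$ to $B$ and from $B$ to $C$. It also shows that only $o(n^2)$ pairs inside $A$ or inside $C$ are non-adjacent. Together with the remark on equality in \eqref{eq:avg}, this gives \ref{NP2} and \ref{NP3} with $o(n)$ exceptional vertices. Applying \eqref{eq:avg} to $(D,C)$ and $(X,D)$ gives $p^+(D)\ge\mu_A+\mu_C/2$ and $p^-(D)\ge\mu_C+\mu_A/2$. By equality in \eqref{eq:DD}, almost all vertices of $D$ have degrees close to these averages. This gives \ref{NP4} with $o(n)$ exceptions.

Let $W$ consist of all the exceptional vertices, together with $A$ if $\alpha=0$. Good vertices satisfy \ref{NP5} by \ref{NP2}. Give each bad vertex the out-type that is the most common in-type of its out-neighbors, and choose its in-type symmetrically. Move it to the corresponding class. Since $\delta^0(G)\ge n/7$ and only $o(n)$ vertices move, the partition is now nice.

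Finally, suppose that some vertex is the tail (or head) of more than $n/100$ corrective edges. Change its out-type (or in-type), and add it to $W$. Since $k$ is the number of vertices of out-type $1$ minus the number of in-type $1$, this reduces $|k|$ by one. The process therefore stops after $o(n)$ steps, and the partition remains nice.
\end{proof}

\subsection{Special edges}

The second assertion of the following lemma is \cite[Lemma 4.4]{CWWZ}; the same count gives the first.

\begin{lemma}\label{lem:special}
Let $G$ have a nice partition. If $\sigma\ge3n/4$, there is a special edge. If $\sigma\ge(3n+2)/4$, there are two disjoint special edges.
\end{lemma}

\begin{proof}
Suppose that a set $X$ of $x\le1$ vertices meets all special edges. Write $A_0=A\setminus X$, and similarly for the other classes. Both $B_0$ and $D_0$ are independent, so $|B_0|,|D_0|\le n-\sigma$ by \eqref{eq:nonadj}. Choose $v_B\in B_0$, $v_C\in C_0$ and $v_D\in D_0$. If there is a vertex $v_A\in A_0$, it is not adjacent to $v_C$, and
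\[
2\sigma\le d(v_A)+d(v_C)\le n-2+x+|B_0|+|D_0|.
\]
If $A_0=\emptyset$, then $v_Dv_C$ and $v_Cv_B$ are non-edges, and
\[
2\sigma\le d^+(v_D)+d(v_C)+d^-(v_B)\le n-1+2x+|B_0|+|D_0|.
\]
In both cases $4\sigma\le3n-1+2x$.

The only other way to have no two disjoint special edges is that they form a triangle. Then repeat the argument with $X=\emptyset$, choosing all vertices from $B\cup C\cup D$ outside the triangle. Only the bound on $d(v_A)$ changes, by at most two. So $4\sigma\le3n$.
\end{proof}

\begin{lemma}\label{lem:balance}
Let $G$ have a nice partition as in Lemma~\ref{lem:nice}. If $s\ge0$ is an integer and $\sigma\ge3(n-s-1)/4$, then there are at least $|k|-s$ disjoint corrective edges.
\end{lemma}

\begin{proof}
We use only the sizes of the classes and the bound $n/100$. Reversing $G$ and exchanging $B$ and $D$ interchanges $12$-edges and $21$-edges, so we may assume that $k>s$.

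Let $F$ be the undirected graph of the $12$-edges, and suppose that its matching number is at most $k-s-1$. By the Tutte--Berge formula, there is a set $X$ with $|X|+\sum_K\lfloor|K|/2\rfloor\le k-s-1$, where $K$ ranges over the components of $F-X$. Let $Y$ be the union of the components with at least two vertices. Then
\begin{equation}\label{eq:TB}
3|X|+|Y|\le3(k-s-1).
\end{equation}
Let $A_0,C_0,D_0$ be the parts of $A,C,D$ outside $X\cup Y$. All $F$-neighbors of their vertices lie in $X$, and $|C_0|,|D_0|\ge n/5$. Put $x=|X\cap D|$. At most $xn/50$ edges of $F$ meet $X\cap D$.

All edges inside $D$ are $12$-edges. By averaging, two vertices of $D_0$ have together at most $x/2$ edges to $D$. They are non-adjacent, so
\begin{equation}\label{eq:b1}
\sigma\le n-|D|+x/4.
\end{equation}
Again by averaging, some $v\in C_0$ has $d^-(v,C_0)+d^-(v,X\cap D)\le(|C_0|-1)/2+x/4$. Hence
\begin{equation}\label{eq:b2}
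d^-(v)\le\frac{|C|-1}2+\frac{|C\setminus C_0|}2+|B|+|X\cap A|+\frac x4.
\end{equation}
Choose $u\in A_0$ with $d^+(u,A_0)\le|A_0|/2$, or any $u\in D_0$ if $A_0$ is empty. In either case
\begin{equation}\label{eq:b3}
d^+(u)\le\frac{|A|}2+\frac{|A\setminus A_0|}2+|B|+|X\cap C|+x.
\end{equation}
Since $uv\notin E(G)$, we have $\sigma\le d^+(u)+d^-(v)$. Adding \eqref{eq:b1}--\eqref{eq:b3} and using \eqref{eq:TB} gives
\[
2\sigma\le\frac{3(n-k)-1}2+\frac{3|X|+|Y|}2\le\frac{3(n-s-1)-1}2,
\]
a contradiction.
\end{proof}

\subsection{From labelings to embeddings}

In this and the next two subsections, $G$ has a nice partition and $H$ is an oriented cycle on $n$ vertices. We use only \ref{NP1}--\ref{NP5}, and no assumption on $\sigma$.

Let $\Gamma$ be obtained from $Z$ by adding a loop at $C$ and, if $\alpha>0$, also a loop at $A$ and the edge $DB$. No edge of $\Gamma$ is special. A \emph{labeling} assigns a class $\phi(v)$ to each vertex $v$ of $H$. An edge $uv$ then has the label $\phi(u)\phi(v)$.

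\begin{definition}[Plan]
A \emph{plan} consists of a labeling $\phi$, a set $U$ of $o(n)$ vertices of $H$, and an embedding $f$ of $H[U]$ in $G$ with $f(u)\in\phi(u)$ for all $u\in U$, such that the following hold.
\begin{enumerate}[label=\textbf{(P\arabic*)},ref=(P\arabic*),leftmargin=3.5em,nosep]
\item\label{P1} Every edge of $H-U$ is labeled by an edge of $\Gamma$.
\item\label{P2} Every edge with exactly one end in $U$ is labeled by an edge of $Z$. Its end in $U$ is mapped to a good vertex, and its other end is labeled $B$ or $D$.
\item\label{P3} $W\subseteq f(U)$.
\item\label{P4} If $\alpha>0$, let $H'$ be formed by the edges of $H-U$ labeled $DB$ and their ends. Every component of $H'$ has $o(n)$ vertices, and each of the labels $B$ and $D$ occurs at most $|C|/2-\Omega(n)$ times in $H'$.
\item\label{P5} Each class $X$ labels exactly $|X|$ vertices.
\end{enumerate}
\end{definition}

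\begin{lemma}\label{lem:plan}
If there is a plan, then $G$ contains $H$.
\end{lemma}

\begin{proof}
We extend $f$ so that every vertex goes to the class given by its label. All unused vertices of $G$ are good. Let $X=C$, or $X=A$ if $\alpha>0$. The vertices of $H-U$ labeled $X$ induce a linear forest. By \ref{NP3} and Theorem~\ref{thm:kelly}, $G[X\setminus f(U)]$ contains every orientation of a Hamilton cycle, and hence a spanning copy of this forest. By \ref{P1} and \ref{P2}, these forests have no edges to $U$ or to each other. Only vertices labeled $B$ or $D$ remain.

If $\alpha>0$, we next embed the components of $H'$ one at a time. Such a component $P$ is a path. Its at most two outside neighbors are already mapped to good vertices, and are joined to $P$ by edges labeled in $Z$. By \ref{NP2}, they rule out only $o(n)$ vertices as images of the ends of $P$. Discard those vertices temporarily. By \ref{P4} and \ref{NP4}, there remain $\Omega(n)$ unused vertices of $D$, each with $\Omega(n)$ remaining unused out-neighbors in $B$. This bipartite graph has a subgraph of minimum degree $\Omega(n)$, in which we embed $P$ greedily.

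For either value of $\alpha$, there are now $\Omega(n)$ unembedded vertices labeled $D$. They are independent in $H$, and their edges are labeled in $Z$. Join each of them to those unused vertices of $D$ that are compatible with its embedded neighbors. By \ref{NP2} and because $H$ has maximum degree two, every vertex of this balanced bipartite graph misses only $o(n)$ vertices on the other side. So Hall's theorem gives a perfect matching, which embeds these vertices. The vertices labeled $B$ are then embedded in the same way.
\end{proof}

Bad vertices and special edges enter a plan through the following construction.

\medskip\noindent\textbf{Patches.} Let $K$ be a vertex or an edge of $G$. Let $u_3u_2u_1P_0u_1'u_2'u_3'$ be a subpath of $H$ in which $P_0$ is a vertex or an edge, respectively. Put the vertices of $P_0$ in $U$, map $P_0$ to $K$, and label accordingly. Let $z$ be the image of the neighbor of $u_1$ in $P_0$. By \ref{NP5}, there is a class $X$ of $Z$ to which $z$ is joined by $\Omega(n)$ non-special edges in the direction required for $u_1$. Put $u_1$ in $U$, and map it to a good vertex of $X$ joined to $z$ in this way. Label $u_1u_2u_3$ by winding around $Z$ from $X$. If $u_2$ is labeled $A$ or $C$, put it in $U$ as well, and map it to a good vertex using \ref{NP2}; in this case $u_3$ is labeled $B$ or $D$. Treat $u_1'u_2'u_3'$ in the same way.

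We call the result a \emph{patch with core $K$}. Its edges satisfy \ref{P1} and \ref{P2}, and its ends lie outside $U$. None of its edges has a special label, except possibly the edge $P_0$. Given $o(n)$ disjoint cores and disjoint subpaths for them, the images can be chosen greedily so that they are all distinct.

\subsection{Cycles with few sinks}

\begin{lemma}\label{lem:few}
Suppose that $H$ has $s=o(n)$ sinks and that $G$ has at least $|k|-s$ disjoint corrective edges. Then $G$ contains $H$.
\end{lemma}

\begin{proof}
Let $M$ be a matching of $\max\{|k|-s,0\}$ corrective edges. If $k>0$, label $\min\{k,s\}$ sinks with $D$. If $k<0$, label $\min\{|k|,s\}$ sources with $B$. Give the label $C$ to all other sinks and sources, and to all transit vertices adjacent to a sink or source. If $s=0$, give the label $C$ to one arbitrary vertex.

The unlabeled vertices form at most $2s+1$ directed paths, with $n-o(n)$ vertices in total. Along these paths, in the direction of their edges, we write words of bounded length one after another. Each word begins with $C$ or $D$ and ends with $C$. Vertices left over at the end are labeled $C$. Only $O(s+1)$ positions are wasted at the ends of the paths, so any family of words up to a total length $n-o(n)$ fits.

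For each edge of $M$, and each bad vertex not covered by $M$, write a patch with this core. Extend it at both ends by winding around $Z$ until it begins and ends with $C$. Read the in- and out-types along such a word. The type starts and ends at $2$. It changes from $2$ to $1$ exactly at the letters $D$ and at $21$-edges, and from $1$ to $2$ exactly at the letters $B$ and at $12$-edges. So the number of letters $D$ minus the number of letters $B$ is $1$ if the core is a $12$-edge, $-1$ if it is a $21$-edge, and $0$ otherwise.

Altogether, the label $D$ has now been used exactly $k$ more times than $B$. Hence both must be used a further $b$ times, for the same $b=n/4+o(n)$. The label $A$ must be used a further $a=\alpha n+o(n)$ times. There is still room for words of total length $N=n-o(n)$.

If $\alpha=0$, then $a=0$, as every vertex of $A$ lies in a core. We write $b$ copies of $DBC$. If $\alpha>0$, put
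\[
u=\max\{a+3b-N,0\},\qquad z=\lfloor\alpha n/4\rfloor,\qquad y=a-2z-2u,\qquad x=b-a+z.
\]
Since $\alpha\le1/4$, we have $u=o(n)$, and all four numbers are nonnegative. Write $x$ copies of $DBC$, $y$ copies of $DABC$, $z$ copies of $DAABC$ and $u$ copies of $DABDABC$. These use $A$ exactly $a$ times, and each of $B$ and $D$ exactly $b$ times. Their total length is $a+3b-u\le N$.

In each word of the last kind, put the subword $ABDA$ in $U$. Embed it greedily on good vertices, using \ref{NP4} for the middle edge and \ref{NP2} for the other two. Now $H'$ is a matching with $x=(1/4-3\alpha/4)n+o(n)$ edges, whereas $|C|/2=(1/4-\alpha/2)n+o(n)$. So \ref{P4} holds. In both cases we have a plan, and Lemma~\ref{lem:plan} applies.
\end{proof}

\subsection{Cycles with many sinks}

We use two local operations on labelings.

\medskip\noindent\textbf{Sealing.} Let $v$ be a transit vertex, and let $e$ be an edge at $v$ labeled in $\Gamma$. To \emph{seal $v$ towards $e$}, relabel $v$ as follows. If $e$ has color $2$, use $C$. If $e$ has color $1$, use $B$ when $e$ enters $v$, and $D$ when $e$ leaves $v$. Then $e$ is still labeled in $\Gamma$. So is the other edge at $v$, provided its other end is labeled $C$.

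\medskip\noindent\textbf{Standard labels.} The \emph{standard label} of color $2$ is $C$. The standard label of color $1$ is $A$ if $\alpha>0$. If $\alpha=0$, it is $D$ for a source and $B$ for a sink. An edge labeled in $\Gamma$ with color $i$ keeps this property when either end receives the standard label of color $i$. So, inside an antidirected path of color $i$, we may overwrite a subpath by any other labeling of color $i$, provided the two vertices next to it get standard labels.

\begin{lemma}\label{lem:many}
Suppose that $H$ has $s=\Omega(n)$ sinks. Then $G$ contains $H$ in each of these cases:
\begin{enumerate}[label=\upshape(\alph*),nosep]
\item $G$ has two disjoint special edges;
\item $G$ has a special edge and $H$ is not antidirected;
\item every antidirected subpath of $H$ has $o(n)$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a labeling that uses $B$ and $D$ slightly too rarely. We then insert the bad vertices and correct the counts.

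\medskip\noindent\textbf{Step 1: States.} Fix a constant $\xi>0$ with $\xi\le\alpha s/(100n)$ if $\alpha>0$, and $\xi\le s/(100n)$ if $\alpha=0$. Let $\Sigma$ be the disjoint union of copies of the following directed cycles of $\Gamma$, where the first and last are omitted if $\alpha=0$. Call the vertices of $\Sigma$ \emph{states}. Give each state $\omega$ a weight $w(\omega)$, which depends only on its cycle:
\[
\begin{array}{c|cccc}
 &\text{loop }A&\text{loop }C&BCD&ABCD\\
 &w_A&w_C&w_3&w_4\\ \hline
\alpha>0&\frac\alpha4&\frac14-\alpha+\xi+\xi^2&\frac14-\frac{3\alpha}4-3\xi+\xi^2&\frac{3\alpha}4+2\xi-\xi^2\\[3pt]
\alpha=0&0&\frac14+3\xi&\frac14-\xi&0
\end{array}
\]
The weights of the states are positive and sum to one. Write $\omega^+$ for the successor of $\omega$. The states $\omega$ for which $\omega\omega^+$ has color $1$ have total weight $q=w_A+w_3+2w_4$. We have $0<q<2/3$, and $q<1/4$ if $\alpha=0$.

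In Steps 2--4 we construct $\phi$, $U$ and $f$ satisfying \ref{P1} and \ref{P2}. We also assign states to the vertices of an induced subgraph $H_0\subseteq H-U$ of order $n-o(n)$, with the following property.
\begin{quote}
\textbf{(S)} The states define a homomorphism $H_0\to\Sigma$, and each vertex of $H_0$ is labeled by the class of its state. If $N$ is the set of sinks, of sources or of transit vertices of $H$, then each state $\omega$ occurs $w(\omega)|N|+o(n)$ times in $N$.
\end{quote}

\noindent\textbf{Step 2: Cutting $H$ into cells.} Let $t$ be the number of transit vertices, and put $L=\lceil n^{1/4}\rceil$. If $t<2L$, put $Q=H$ and go to Step 4. Otherwise, let $v_1,\dots,v_t$ be the transit vertices in cyclic order. For $1\le r\le L$, consider the subpaths from $v_{r+jL}$ to $v_{r+jL+2}$, where $0\le j\le\lfloor t/L\rfloor-2$. An edge lies on such a subpath for at most two values of $r$. So we can fix $r$ for which their total length is at most $2n/L$. Label their interior vertices with $C$.

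The unlabeled vertices form at most $n/L$ paths, called \emph{cells}. Each cell has transit vertices as its ends, and contains at most $3L$ transit vertices. Let $Q$ be the union of the cells with more than $\sqrt n$ vertices. Whether or not $t<2L$, the graph $Q$ contains only $o(n)$ transit vertices.

\medskip\noindent\textbf{Step 3: The cells outside $Q$.} Independently for each such cell, choose the state of its first vertex at random according to $w$, and wind the cell around the corresponding cycle of $\Sigma$. Every vertex then has state $\omega$ with probability $w(\omega)$. Each count in (S), restricted to these cells, has variance at most $n^{3/2}$. By Chebyshev's inequality, there is an outcome in which all these counts are within $o(n)$ of their means. Fix one and label accordingly. Seal both ends of each cell towards its interior, and put the interior in $H_0$.

\medskip\noindent\textbf{Step 4: Labeling $Q$.} If $|Q|=o(n)$, label all of $Q$ with $C$. Assume that $|Q|=\Omega(n)$. We choose pairwise disjoint and non-adjacent subpaths of $Q$, called \emph{zones}, with $\lfloor q|Q|\rfloor$ vertices in total.
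\begin{itemize}[nosep]
\item If $t=0$, take any one subpath of this order.
\item If $t>0$, $\alpha>0$ and $Q=H$, take one subpath starting at a transit vertex.
\item If $\alpha>0$ and $Q\ne H$, take cells of $Q$ one after another, using only an initial segment of the last.
\item If $t>0$ and $\alpha=0$, proceed in the same way with the following family of runs in place of the cells. The runs of length at least two in $Q$ cover all but $o(n)$ vertices of $Q$. If there is only one, use it. Otherwise, split them into three families so that cyclically consecutive ones are in different families, and use the family covering the most vertices. It is large enough because $q<1/4$.
\end{itemize}
Every end of a zone is a transit vertex, apart from at most one \emph{loose} end, or two if $t=0$. If a loose end is within distance $10$ of a transit vertex, or if (c) holds, move it to the nearest transit vertex. Discard any zone that is a single vertex. The zones remain disjoint and non-adjacent, and they have $q|Q|+o(n)$ vertices. By the hypothesis, we can assign disjoint special edges to the remaining loose ends.

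Label the vertices of $Q$ outside the zones with $C$. Give the vertices of the zones the standard label of color $1$, except that an end which is a transit vertex gets $B$ or $D$ as in sealing. When $\alpha=0$ this is well defined, as the zones have no interior transit vertices. All edges are now labeled in $\Gamma$, except possibly the edges joining a loose end to the outside of its zone.

Consider a loose end whose assigned edge is an $ij$-edge. Near this end, $H$ is antidirected and has color $1$ on one side and color $2$ on the other. Of two consecutive edges at the boundary, one has its tail on the side of color $i$. Use it as $P_0$ in a patch whose core is the assigned edge. The other edges of the patch have color $i$ on that side and color $j$ on the other side. So the patch fits the standard labels on both sides, and \ref{P1} and \ref{P2} hold.

Now set aside the vertices of $Q$ within distance two of a transit vertex or a patch. The rest of $Q$ consists of $o(n)$ antidirected paths with standard labels, and those of color $1$ have $q|Q|+o(n)$ vertices. Set aside $O(1)$ further vertices to cut these paths where needed. We can then distribute the paths among the states, so that $\omega$ receives paths of the color of $\omega\omega^+$ with $w(\omega)|Q|+o(n)$ vertices in total. On these paths, give the sources state $\omega$ and the sinks state $\omega^+$. Overwrite the labels accordingly, and add the paths to $H_0$. The vertices next to these paths keep their standard labels, so \ref{P1} still holds. Since $w(\omega^+)=w(\omega)$, we obtain (S).

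\medskip\noindent\textbf{Step 5: Bad vertices.} We insert a patch for each bad vertex not yet in $f(U)$.

Suppose that $t=o(n)$. By (S), for each $i\in\{1,2\}$ there are $\Omega(n)$ disjoint antidirected subpaths of $H_0$ of color $i$, each with $11$ vertices and centered at a sink. For a bad vertex of in-type $i$, place a patch on the middle seven vertices of such a path. All edges of this patch have color $i$. Give standard labels to the two vertices next to it.

Suppose that $t=\Omega(n)$. Then $H_0$ has $\Omega(n)$ disjoint subpaths of bounded length, each with $13$ consecutive transit vertices $p_1,\dots,p_{13}$ in its interior. Use one for each bad vertex. Place the patch strictly between $p_3$ and $p_{11}$, and continue winding around $Z$ until these two vertices are labeled. Seal $p_3$ and $p_{11}$ towards the patch, and seal $p_1$ and $p_{13}$ away from it. Give the label $C$ to all vertices strictly between $p_1$ and $p_3$, and to all those strictly between $p_{11}$ and $p_{13}$.

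In both cases \ref{P1}--\ref{P3} now hold. If $\alpha>0$, we also relabel $O(\sqrt n)$ interior vertices of components of $H'$ with $A$, so that all components have $O(\sqrt n)$ vertices. This preserves \ref{P1}--\ref{P3}. Remove from $H_0$ the $o(n)$ vertices affected in this step, so that (S) remains true.

All but $o(n)$ vertices of $H'$ have states on the triangle of $\Sigma$. So, if $\alpha>0$, each of $B$ and $D$ occurs in $H'$ at most $w_3n+o(n)\le|C|/2-\alpha n/4$ times. This gives \ref{P4}.

\medskip\noindent\textbf{Step 6: Exact counts.} By (S), each of the labels $B$ and $D$ is used $\xi n+o(n)$ times too few. If $\alpha>0$, the label $A$ has a surplus of $(2\xi-\xi^2)n+o(n)$, and $C$ has a surplus of $\xi^2n+o(n)$. If $\alpha=0$, the label $A$ occurs exactly $|A|$ times, all in cores, and $C$ has a surplus of $2\xi n+o(n)$.

Let $X\in\{A,C\}$ have a surplus. By (S), at least $w_Xs-o(n)$ sinks, and as many sources, lie in $H_0$ and are labeled $X$ together with both their neighbors. By the choice of $\xi$, this is at least ten times the surplus of $X$. Any such vertex can be relabeled as follows:
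\[
\text{sink: }A\to B,\quad C\to D;\qquad\qquad\text{source: }A\to D,\quad C\to B.
\]
This preserves \ref{P1}--\ref{P4}, since it creates no edge labeled $DB$, and it destroys at most three candidates. We can therefore move one unit of either surplus to either deficit, repeatedly, until \ref{P5} holds. Lemma~\ref{lem:plan} completes the proof.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[\bf Proof of Theorems \ref{thm:main} and \ref{thm:sinks}]
Suppose that one of the theorems fails. Take a sequence of counterexamples $(G,H)$ with $n\to\infty$, and with $\eta\to0$ in the case of Theorem~\ref{thm:sinks}. Then $\sigma\ge3n/4-o(n)$. By Lemma~\ref{lem:expander}, there is $\nu=o(1)$ such that $G$ or its reverse is not a robust $(\nu,\tau)$-outexpander. The hypotheses are unchanged if we reverse both $G$ and $H$. So we may assume that $G$ has a nice partition as in Lemma~\ref{lem:nice}.

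For Theorem~\ref{thm:sinks}, Lemma~\ref{lem:balance} gives at least $|k|-s$ disjoint corrective edges. If $H$ has $o(n)$ sinks, Lemma~\ref{lem:few} shows that $G$ contains $H$. Otherwise Lemma~\ref{lem:many}(c) does. Both are contradictions.

For Theorem~\ref{thm:main}, if $\ell\le n/5$, then $G[C\setminus W]$ contains $H$ by \ref{NP3} and Theorem~\ref{thm:kelly}. So let $\ell>n/5$. Lemma~\ref{lem:balance} with $s=0$ gives $|k|$ disjoint corrective edges. Lemma~\ref{lem:special} gives two disjoint special edges in case (i), and one special edge in case (ii).

Delete $n-\ell$ good vertices that lie on none of these $o(n)$ edges: $\lfloor(n-\ell)/4\rfloor$ from each of $B$ and $D$, $\lfloor\alpha(n-\ell)\rfloor$ from $A$, and the rest from $C$. Choose them uniformly at random within each class. By Hoeffding's inequality, with high probability the remaining $\ell$-vertex graph inherits a nice partition. It has the same $k$, and it contains all the chosen edges. If $H$ has $o(n)$ sinks, as it does in case (iii), this graph contains $H$ by Lemma~\ref{lem:few}. Otherwise it contains $H$ by Lemma~\ref{lem:many}(a) or (b). This contradiction finishes the proof.
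\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

The examples are variants of those in \cite{CCDOW,CWWZ}. A tournament is \emph{almost regular} if the in- and out-degree of each vertex differ by at most one.

For large $m$ and $k\ge0$, put $b=\lfloor m/4\rfloor+1$. Let $G(m,k)$ consist of independent sets $B$ and $D$ of sizes $b$ and $b+k$, an almost regular tournament $C$ on $m-2b$ vertices, and all edges from $B$ to $C$, from $C$ to $D$ and from $D$ to $B$. It has $m+k$ vertices and no special edges.

The vertices of $D$ have out-degree $b$, and those of $B$ have in-degree $b+k$. All other in- and out-degrees are at least $|C|$, since $2b\ge|C|+1$. As all edges from $D$ to $B$ are present, and as $|C|\ge b$,
\[
\sigma_{+-}(G(m,k))=b+|C|=\lceil3m/4\rceil-1,
\]
with the minimum attained by two vertices of $D$.

\medskip\noindent\textbf{Part (iii).} Let $G_3=G(n-s-1,s+1)$, and let $H$ be an oriented Hamilton cycle in it. The components of $H[B\cup D]$ are paths that alternate between $B$ and $D$. As $|D|-|B|=s+1$, at least $s+1$ of them have both ends in $D$. Each of these contains a sink of $H$: either it is a single vertex with both neighbors in $C$, or it has an interior vertex in $B$.

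\medskip\noindent\textbf{Part (ii).} Let $G_2=G(n,0)$. Here $|B|+|D|-|C|=4b-n$ is at least $1$, and at least $2$ if $n$ is even. Let $H$ be obtained from an antidirected path on $n$ vertices by adding an edge between its ends, so that $H$ is not antidirected. Suppose that $G_2$ contains $H$.

All edges of the path have the same color. This color is $2$, because the path meets $C$. So $B\cup D$ is independent in the path, and $|B|+|D|\le|C|+1$. This is a contradiction for even $n$. For odd $n$, the cycle $H$ has only one transit vertex, so all its edges have color $2$. Then $|B|+|D|\le|C|$, again a contradiction.

\medskip\noindent\textbf{Part (i).} Write $r=\lfloor n/4\rfloor$. If $n\equiv2,3\pmod4$, let $G_1=G(n,0)$ and $C^*=C$. In this case $\lceil3n/4\rceil=\lceil(3n+2)/4\rceil$, so $\sigma_{+-}(G_1)$ is as claimed.

If $n\equiv0,1\pmod4$, take independent sets $B$ and $D$ of size $r$, and an almost regular tournament on a set $C^*=C\cup\{v\}$ of size $n-2r$. Add all edges from $B$ to $C$, from $C$ to $D$, from $D$ to $B\cup\{v\}$ and from $v$ to $B$. The out-degrees in $D$ and the in-degrees in $B$ equal $r+1$. All other in- and out-degrees are at least $n-2r-1$. As before, $\sigma_{+-}(G_1)=n-r=\lceil(3n+2)/4\rceil-1$.

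In both cases $|C|\le\lfloor n/2\rfloor$ and $|C^*|\le\lfloor n/2\rfloor+1$. Suppose that $G_1$ contains an antidirected cycle $H$ of length $2\lfloor n/2\rfloor$. The edges of $H$ that avoid $v$ all have the same color, which must be $2$. So, if $v$ exists and lies on $H$, both of its neighbors on $H$ are in $C$. Moreover, $B\cup D$ is independent in $H$, the vertices of $H$ in $B$ are sources, and those in $D$ are sinks.

Let $N=|V(H)\cap(B\cup D)|$. Deleting these vertices from $H$ leaves $N$ paths in $C^*$. Since $H$ meets both $B$ and $D$, at least two of these paths lie between a vertex of $B$ and a vertex of $D$, and so have even order. Hence $H$ has at least $N+2$ vertices in $C^*$, and therefore at least $\lfloor n/2\rfloor+1$. This exceeds $|C|$, so $v$ exists and lies on $H$. But the path containing $v$ has at least three vertices. So $H$ has at least $N+4$ vertices in $C^*$, and therefore at least $\lfloor n/2\rfloor+2>|C^*|$. This is a contradiction.\hfill$\square$

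\section{Conclusion}\label{sec:conclusion}

For large $n$, we have found the exact Ore-type thresholds for containing all orientations of a Hamilton cycle and for containing all oriented cycles. We have also found the threshold of each individual orientation with at most $\eta n$ sinks. The proofs give no explicit values of $n_0$ or $\eta$, and they do not determine the threshold of every orientation. The lower bound $\lceil3(n-s-1)/4\rceil$ holds for any number $s$ of sinks, and it would be interesting to know for how large an $s$ it remains exact.

Cai, Wang, Wang and Zhang also conjectured that $\sigma_{+-}(G)\ge(3n-3)/4$ puts every vertex on a directed cycle of each length from $3$ to $n$ \cite[Conjecture~6.1]{CWWZ}. This fails for triangles. Indeed, Kelly, K\"uhn and Osthus \cite{KKOlength} constructed arbitrarily large oriented graphs with $\delta^0=\lfloor2n/5\rfloor$, and hence $\sigma_{+-}>3n/4$, in which some vertex lies on no directed triangle. Theorem~\ref{thm:main}(iii) proves the statement without a prescribed vertex. The version with a prescribed vertex and lengths at least four is not addressed here.

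\begin{thebibliography}{99}

\bibitem{CWWZ} J.~Cai, G.~Wang, Y.~Wang and Z.~Zhang. Ore-type condition for antidirected Hamilton cycles in oriented graphs. arXiv:2511.11302.

\bibitem{CCDOW} Y.~Chang, Y.~Cheng, T.~Dai, Q.~Ouyang and G.~Wang. An exact Ore-degree condition for Hamilton cycles in oriented graphs. arXiv:2507.04273.

\bibitem{DeBiasio} L.~DeBiasio. Inheritance of expansion and oriented Hamilton cycles in robust expanders: a regularity-free proof. arXiv:2610.09072.

\bibitem{DKMOT} L.~DeBiasio, D.~K\"uhn, T.~Molla, D.~Osthus and A.~Taylor. Arbitrary orientations of Hamilton cycles in digraphs. {\em SIAM J. Discrete Math.}, 29:1553--1584, 2015.

\bibitem{DM} L.~DeBiasio and T.~Molla. Semi-degree threshold for anti-directed Hamiltonian cycles. {\em Electron. J. Combin.}, 22(4), 2015.

\bibitem{Dirac} G.~A.~Dirac. Some theorems on abstract graphs. {\em Proc. London Math. Soc.}, 2:69--81, 1952.

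\bibitem{Erdos} P.~Erd\H{o}s. On extremal problems of graphs and generalized graphs. {\em Israel J. Math.}, 2:183--190, 1964.

\bibitem{GH} A.~Ghouila-Houri. Une condition suffisante d'existence d'un circuit hamiltonien. {\em C. R. Acad. Sci. Paris}, 251:495--497, 1960.

\bibitem{Haggkvist} R.~H\"aggkvist. Hamilton cycles in oriented graphs. {\em Combin. Probab. Comput.}, 2:25--32, 1993.

\bibitem{HT} R.~H\"aggkvist and A.~Thomason. Oriented Hamilton cycles in oriented graphs. In {\em Combinatorics, Geometry and Probability}, pages 339--353. Cambridge University Press, 1997.

\bibitem{KKOexact} P.~Keevash, D.~K\"uhn and D.~Osthus. An exact minimum degree condition for Hamilton cycles in oriented graphs. {\em J. London Math. Soc.}, 79:144--166, 2009.

\bibitem{Kelly} L.~Kelly. Arbitrary orientations of Hamilton cycles in oriented graphs. {\em Electron. J. Combin.}, 18, 2011.

\bibitem{KKOdirac} L.~Kelly, D.~K\"uhn and D.~Osthus. A Dirac-type result on Hamilton cycles in oriented graphs. {\em Combin. Probab. Comput.}, 17:689--709, 2008.

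\bibitem{KKOlength} L.~Kelly, D.~K\"uhn and D.~Osthus. Cycles of given length in oriented graphs. {\em J. Combin. Theory Ser. B}, 100:251--264, 2010.

\bibitem{LZ} G.~Liu and K.~Zhao. Sharp degree sums for Hamilton cycles in large oriented graphs. arXiv:2612.45152.

\bibitem{Ore} O.~Ore. Note on Hamilton circuits. {\em Amer. Math. Monthly}, 67:55, 1960.

\bibitem{Shen} J.~Shen. Directed triangles in digraphs. {\em J. Combin. Theory Ser. B}, 74:405--407, 1998.

\bibitem{Taylor} A.~Taylor. The regularity method for graphs and digraphs. MSci thesis, University of Birmingham, 2013. arXiv:1406.6531.

\bibitem{WWZ} G.~Wang, Y.~Wang and Z.~Zhang. Arbitrary orientations of cycles in oriented graphs. arXiv:2504.09794.

\bibitem{WWY} Z.~Wang, S.~Wei and J.~Yan. Spanning subdivisions in robustly expanding digraphs. arXiv:2604.27452.

\bibitem{Woodall} D.~R.~Woodall. Sufficient conditions for circuits in graphs. {\em Proc. London Math. Soc.}, 24:739--755, 1972.

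\end{thebibliography}
\end{document}
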